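\documentclass[oneside,english]{amsart}
\usepackage{geometry}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{mthm}{Theorem}
\renewcommand{\themthm}{\Alph{mthm}}
\newtheorem{mpro}[mthm]{Proposition}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}

\DeclareMathOperator{\Prob}{Prob}
\DeclareMathOperator{\Cub}{Cub}
\newcommand{\hs}{\mathfrak{h}}
\newcommand{\ks}{\mathfrak{k}}
\newcommand{\Hc}{\mathcal{H}}

\title{A short proof that compact median algebras are $\mu$-boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bader and Taller proved that a minimal action of a countable group on a compact
median algebra, with countable intervals and no cubical factor, has a unique
stationary measure, and that this measure makes it a Furstenberg boundary.
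We give a short, self-contained proof, based on a variance identity in the
$\ell^2$-space of an interval. We also recover their results on boundary pairs.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns random walks on groups acting on compact median algebras.
Its purpose is to give an elementary proof of Theorem~\ref{thm:stationary} below,
the main result of Bader and Taller in \cite{BT23}.
All four lettered statements are theirs, and we keep their lettering.

Throughout, $G$ is a countable discrete group.
A \emph{$G$-median algebra} is a non-empty topological median algebra on which $G$
acts by continuous automorphisms, and a \emph{morphism} is a continuous
equivariant median map.
A $G$-median algebra is \emph{minimal} if its only non-empty closed invariant
subalgebra is itself.
A \emph{cube} is a median algebra isomorphic to a power of $\{0,1\}$.
We say that $M$ \emph{has a cubical factor} if it is isomorphic to a product
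$N\times Q$ of $G$-median algebras, where $Q$ is a cube with more than one point.

\begin{mpro}\label{prop:structure}
Let $M$ be a minimal, compact, metrizable $G$-median algebra with countable
intervals. Then $M\simeq M'\times C$ as $G$-median algebras, where $C$ is a finite
cube and $M'$ has no cubical factor. Every morphism from $M$ onto a cube factors
uniquely through the projection to $C$.
\end{mpro}

In particular, such an $M$ has no cubical factor exactly when $C$ is a point,
which is the definition used in \cite{BT23}.
The algebras in \cite{BT23} are also assumed to be locally open-convex.
We omit this assumption, which is automatic by Lemma~\ref{lem:separate}.

A probability measure $\mu$ on $G$ is \emph{generating} if its support generates
$G$ as a semigroup.
A probability measure $\nu$ on a compact metrizable $G$-space is
\emph{$\mu$-stationary} if $\nu=\sum_g\mu(g)\,g\nu$.
The space, endowed with $\nu$, is then a \emph{$\mu$-boundary} if
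$g_1\cdots g_n\nu$ converges almost surely to a Dirac measure, where the $g_i$ are
independent with law $\mu$.

\begin{mthm}\label{thm:stationary}
Let $M$ be a minimal, compact, metrizable $G$-median algebra with countable
intervals and no cubical factor. For every generating probability measure $\mu$ on
$G$, there is exactly one $\mu$-stationary $\nu\in\Prob(M)$, and $(M,\nu)$ is a
$\mu$-boundary.
\end{mthm}

Boundary maps and stationary measures for CAT(0) cube complexes were studied
earlier in \cite{NS13,CFI16,Fer18,FLM18}.
In the generality of Theorem~\ref{thm:stationary}, the only proof we know of is the
original one. It starts from the theorem of Bader and Furman \cite{BF14} that the
past and future Poisson boundaries form a boundary pair. It produces cube-valued
boundary maps from a non-linear fixed point theorem and the classification of
balanced measures in \cite{BT21}. It then applies relative isometric ergodicity,
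once for existence and once for uniqueness, which calls for a study of the spaces
of intervals and of cubes in $M$.

Our proof of Theorem~\ref{thm:stationary} uses none of these tools.
It suffices to show that every $\mu$-stationary measure $\rho$ on $M^2$ is carried
by the diagonal. Let $\eta\in\Prob(M)$ be stationary for the reversed walk, and let
$F(x,y)$ be the squared $\ell^2$-norm of the projection of $\eta$ to the countable
set $[x,y]$. This function is subharmonic, hence harmonic $\rho$-almost everywhere.
If $\rho$ has mass off the diagonal, strict convexity then yields a clopen
half-space all of whose translates have the same $\eta$-measure
(Proposition~\ref{prop:variance}). By Helly's theorem and minimality, such a
half-space comes from a cubical factor (Lemmata~\ref{lem:product}
and~\ref{lem:criterion}).

The last step also gives short proofs of the two theorems of \cite{BT23} on general
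boundary pairs, whose definition is recalled in \S\ref{sec:pairs}.
Here $G$-maps are measurable, and are defined and identified almost everywhere.

\begin{mthm}\label{thm:pairs}
Let $M$ be as in Theorem~\ref{thm:stationary} and let $(B_-,B_+)$ be a boundary
pair for $G$. For each sign there is a unique $G$-map $\phi_\pm:B_\pm\to M$, and
$b\mapsto\delta_{\phi_\pm(b)}$ is the only $G$-map $B_\pm\to\Prob(M)$.
\end{mthm}

Write $\Cub(M)$ for the space of closed subalgebras of $M$ that are cubes, with the
Chabauty topology.

\begin{mthm}\label{thm:cubes}
Let $M\simeq M'\times C$ be as in Proposition~\ref{prop:structure}, let
$(B_-,B_+)$ be a boundary pair for $G$, and let $\phi'_\pm:B_\pm\to M'$ be the maps
given by Theorem~\ref{thm:pairs}. Then $b\mapsto\{\phi'_\pm(b)\}\times C$ is the
unique $G$-map $B_\pm\to\Cub(M)$.
\end{mthm}

Proposition~\ref{prop:structure} is stated in \cite{BT23} without minimality.
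The three theorems involve only the minimal case, and the next example shows that
the factorization property needs this assumption.

\begin{example}
Let $G$ act trivially on the chain $M=\{0,1,2\}$.
If $M\simeq M'\times C$ with $C$ a cube, then $C$ is a point, as $|M|$ is odd.
Yet $x\mapsto\min(x,1)$ is a morphism from $M$ onto $\{0,1\}$.
\end{example}

\section{Median Algebras}\label{sec:median}

We collect here the few facts that we need. For the general theory see
\cite{Rol98}.

A \emph{median algebra} is a set $M$ with a symmetric map $m:M^3\to M$ such that
$m(x,x,y)=x$ and, writing $\pi_{uv}(z):=m(u,v,z)$,
\begin{equation}\label{eq:axiom}
\pi_{uv}\big(m(x,y,z)\big)=m\big(x,\pi_{uv}(y),\pi_{uv}(z)\big)
\end{equation}
for all $x,y,z,u,v\in M$.
It is \emph{topological} if $M$ is a Hausdorff space and $m$ is continuous.
Taking $(y,z)=(u,v)$ in \eqref{eq:axiom} shows that $\pi_{uv}$ is idempotent.
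Its image, which is also its set of fixed points, is the \emph{interval} $[u,v]$.

A set $A\subset M$ is \emph{convex} if $[u,v]\subset A$ for all $u,v\in A$, that
is, if a median lies in $A$ whenever two of its arguments do.
By \eqref{eq:axiom}, intervals are convex, and so are the fibers of $\pi_{uv}$.
The union of two convex sets is a subalgebra, since among any three of its points,
two lie in the same set.

A \emph{half-space} is a set $\hs$ such that $\hs$ and $\hs^*:=M\setminus\hs$ are
non-empty and convex. Its characteristic function $\chi_\hs:M\to\{0,1\}$ is a
median map. In particular,
\begin{equation}\label{eq:majority}
\pi_{xy}^{-1}(\hs)=\hs\qquad\text{whenever }x\in\hs\text{ and }y\in\hs^*.
\end{equation}

\emph{For the rest of the paper, $M$ is a compact metrizable $G$-median algebra
with countable intervals.}
We denote by $\Hc$ the set of its clopen half-spaces.
It is countable, since a compact metrizable space has only countably many clopen
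subsets.

\begin{lemma}[Helly's theorem, {\cite[Theorem 2.2]{Rol98}}]\label{lem:helly}
Any family of non-empty, pairwise intersecting, closed convex subsets of $M$ has a
common point.
\end{lemma}

\begin{proof}
By compactness it is enough to treat a finite family $A_1,\dots,A_n$ with $n\ge3$.
For $n=3$, take the median of three points, one from each pairwise intersection.
For $n>3$, the case of three sets shows that the sets $A_i\cap A_n$, $i<n$,
intersect pairwise, and induction applies.
\end{proof}

\begin{lemma}\label{lem:separate}
The complement of the diagonal in $M^2$ is the union of the sets $\hs\times\hs^*$,
$\hs\in\Hc$.
\end{lemma}

\begin{proof}
Let $x\neq y$. The interval $I=[x,y]=\pi_{xy}(M)$ is compact and countable, so by
Baire's theorem it has an isolated point $p$.
For $q\in I\setminus\{p\}$, the set $K_q:=[p,q]\setminus\{p\}$ is a compact subset
of $I\setminus\{p\}$ containing $q$, and $K_r\subset K_q$ for all $r\in K_q$, by
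convexity of intervals.
By compactness and Zorn's lemma, some $K_q$ is minimal under inclusion.
For $r\in K_q$ we then have $q\in K_r$, and so $r=m(p,q,r)=q$.
Thus $[p,q]=\{p,q\}$, and the two fibers of $\pi_{pq}$ are complementary clopen
half-spaces. Neither of them contains $I$, because $p,q\in I$.
Hence neither contains both $x$ and $y$.
\end{proof}

\section{Cubical Half-Spaces And Proof Of Proposition \ref{prop:structure}}
\label{sec:cubical}

Call $\hs\in\Hc$ \emph{cubical} if both $\hs$ and $\hs^*$ are maximal in $\Hc$
under inclusion. The set $\Hc_c$ of cubical half-spaces is invariant under $G$ and
under taking complements.
A cubical $\hs$ meets every $\ks\in\Hc$ other than $\hs^*$: if they are disjoint,
then $\hs\subset\ks^*$, so $\hs=\ks^*$.

Let $G$ act on $\{0,1\}^{\Hc_c}$ and $\{0,1\}^{\Hc\setminus\Hc_c}$ by permuting the
coordinates, and consider the invariant subalgebras
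\[
C:=\big\{c\in\{0,1\}^{\Hc_c}\ :\ c(\hs)+c(\hs^*)=1\text{ for all }\hs\big\},
\qquad
M':=\big\{(\chi_\ks(x))_{\ks\in\Hc\setminus\Hc_c}\ :\ x\in M\big\}.
\]
Thus $C$ is a cube, with one dimension for each pair $\{\hs,\hs^*\}\subset\Hc_c$.
The idea of splitting off the walls that cross all others is taken from
\cite[\S3]{BT23}.

\begin{lemma}\label{lem:product}
The map $\iota:M\to M'\times C$, $x\mapsto(\chi_\hs(x))_{\hs\in\Hc}$, is an
isomorphism of $G$-median algebras. In particular, if $\Hc_c\neq\varnothing$, then
$M$ has a cubical factor.
\end{lemma}

\begin{proof}
The map $\iota$ is a morphism, and it is injective by Lemma~\ref{lem:separate}.
As $M$ is compact, it remains to show that it is onto.
Given $w\in M'\times C$, consider the half-spaces $\hs\in\Hc$ with $w(\hs)=1$.
This family contains exactly one member of each complementary pair.
Its non-cubical members have a common point, by the definition of $M'$, and each
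cubical member meets all the other members.
By Lemma~\ref{lem:helly} some $x$ lies in all of them, and then $\iota(x)=w$.
\end{proof}

The next lemma is the only place where minimality enters the proofs of
Theorems~\ref{thm:stationary} and~\ref{thm:pairs}.
Its first step is the flipping argument of Caprace and Sageev \cite[\S4]{CS11},
adapted to median spaces in \cite[\S5]{Fio18}.
Half-spaces of measure $1/2$ are also central to \cite{CFI16,Fer18,BT23}.

\begin{lemma}\label{lem:criterion}
Suppose that $M$ is minimal. Let $\hs\in\Hc$ and $\eta\in\Prob(M)$ satisfy
$\eta(g\hs)=\eta(\hs)$ for all $g\in G$. Then $\hs$ is cubical.
\end{lemma}

\begin{proof}
Every $\ks\in\Hc$ is disjoint from one of its translates.
Otherwise its translates would meet pairwise, and by Lemma~\ref{lem:helly} their
intersection would be a non-empty, proper, closed invariant subalgebra.
Applying this to $\hs$ and to $\hs^*$, we get $\eta(\hs)\le1/2$ and
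$\eta(\hs^*)\le1/2$. So all translates of $\hs$ have measure $1/2$.

Now let $\hs\subset\ks\in\Hc$, and choose $g$ with $\ks\cap g\ks=\varnothing$.
Then $\hs$ and $g\hs$ are disjoint, so every translate of the closed subalgebra
$\hs\cup g\hs$ has measure $1$.
The intersection of these countably many translates is a closed invariant
subalgebra of measure $1$, and minimality gives $\hs\cup g\hs=M$.
Since $\ks$ is disjoint from $g\hs$, we conclude that $\ks=\hs$.
Thus $\hs$ is maximal, and the same argument applies to $\hs^*$.
\end{proof}

The remainder of this section is not needed for Theorems~\ref{thm:stationary}
and~\ref{thm:pairs}.

\begin{proof}[Proof of Proposition~\ref{prop:structure}]
We use the decomposition of Lemma~\ref{lem:product}.
Let $f:M\to Q$ be a morphism onto a cube, and choose $x,y\in M$ whose images are
opposite vertices. Then $f\circ\pi_{xy}=f$, so $Q=f([x,y])$ is countable, and hence
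finite. In particular, $C$ is finite.

Choose $\eta\in\Prob(M)$ such that $f_*\eta$ is the uniform measure on $Q$.
Each coordinate of $f$ has the form $\chi_\hs$ with $\hs\in\Hc$, and
$\eta(g\hs)=1/2$ for all $g$, because $f_*\eta$ is invariant.
By Lemma~\ref{lem:criterion}, $\hs\in\Hc_c$. Hence $f$ factors through $C$.
As the projection $M\to C$ is onto, the induced map $C\to Q$ is unique and is a
morphism.

Finally, a morphism from $M'$ onto a cube gives such an $f$ which factors through
both projections of $M'\times C$, and is therefore constant.
So $M'$ has no cubical factor.
\end{proof}

\section{Stationary Measures And Proof Of Theorem \ref{thm:stationary}}
\label{sec:stationary}

Fix a generating probability measure $\mu$ on $G$, and set
$\check\mu(g):=\mu(g^{-1})$. The group acts on $M^2$ diagonally.

\subsection{A variance identity}
The following is a fibered version of the classical fact that a stationary
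probability measure on a countable set is invariant.
The idea of playing the past of the walk against its future, through projections
to intervals, is already present in \cite{BT23}.

\begin{proposition}\label{prop:variance}
Let $\rho\in\Prob(M^2)$ be $\mu$-stationary and let $\eta\in\Prob(M)$ be
$\check\mu$-stationary. If $\hs\in\Hc$ and $\rho(\hs\times\hs^*)>0$, then
$\eta(g\hs)=\eta(\hs)$ for all $g\in G$.
\end{proposition}

\begin{proof}
Replacing $\mu$ by $\sum_{n\ge1}2^{-n}\mu^{*n}$ preserves both stationarity
assumptions, so we may assume that $\mu(g)>0$ for all $g$.
For $x,y\in M$ and $g\in G$ put
\[
v^g_{xy}:=(\pi_{xy})_*(g^{-1}\eta).
\]
This is a probability measure on the countable set $[x,y]$, so we may identify it
with a vector in $\ell^2([x,y])$. Define
\[
F(x,y):=\|v^e_{xy}\|^2
=(\eta\times\eta)\big(\{(z,z')\ :\ m(x,y,z)=m(x,y,z')\}\big).
\]
The second expression shows, by Fubini's theorem, that $F:M^2\to[0,1]$ is Borel.

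Since $\pi_{xy}(g^{-1}z)=g^{-1}\pi_{gx,gy}(z)$, we have
$\|v^g_{xy}\|^2=F(gx,gy)$.
Since $\eta=\sum_g\mu(g)\,g^{-1}\eta$, we have
$v^e_{xy}=\sum_g\mu(g)\,v^g_{xy}$.
Expanding the squares therefore gives
\begin{equation}\label{eq:variance}
\sum_{g\in G}\mu(g)\,\|v^g_{xy}-v^e_{xy}\|^2
=\sum_{g\in G}\mu(g)\,F(gx,gy)-F(x,y).
\end{equation}
The left side is non-negative, and the right side has $\rho$-integral zero because
$\rho$ is $\mu$-stationary. So both sides vanish $\rho$-almost everywhere, and in
particular at some $(x,y)\in\hs\times\hs^*$.
At this point $v^g_{xy}=v^e_{xy}$ for all $g$, and by \eqref{eq:majority},
\[
\eta(g\hs)=v^g_{xy}(\hs)=v^e_{xy}(\hs)=\eta(\hs).\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:diagonal}
If $M$ is minimal and has no cubical factor, then every $\mu$-stationary
$\rho\in\Prob(M^2)$ is carried by the diagonal.
\end{corollary}

\begin{proof}
Otherwise $\rho(\hs\times\hs^*)>0$ for some $\hs\in\Hc$, by
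Lemma~\ref{lem:separate}.
A $\check\mu$-stationary $\eta\in\Prob(M)$ exists by the Markov--Kakutani theorem.
By Proposition~\ref{prop:variance} and Lemma~\ref{lem:criterion}, $\hs$ is cubical.
By Lemma~\ref{lem:product}, $M$ has a cubical factor, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{thm:stationary}}
What remains is a standard argument from Furstenberg's theory of $\mu$-proximal
spaces \cite{Fur73}; see also \cite[\S3]{MV07}.

Stationary measures exist, again by the Markov--Kakutani theorem.
Let $\nu\in\Prob(M)$ be $\mu$-stationary, and let $\omega=(g_1,g_2,\dots)$ have law
$\mathbb P=\mu^{\mathbb N}$.
For every continuous function on $M$, its integrals against $g_1\cdots g_n\nu$ form
a bounded martingale. Using a countable dense set of functions, we see that the
weak-* limit $\nu_\omega:=\lim_n g_1\cdots g_n\nu$ exists almost surely, and that
\[
\nu=\int\nu_\omega\,d\mathbb P(\omega),\qquad
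\nu_{(g_1,g_2,\dots)}=g_1\nu_{(g_2,g_3,\dots)}.
\]
By the second identity, $\int\nu_\omega\times\nu_\omega\,d\mathbb P(\omega)$ is a
$\mu$-stationary measure on $M^2$. By Corollary~\ref{cor:diagonal},
$\nu_\omega\times\nu_\omega$ is almost surely carried by the diagonal, which means
that $\nu_\omega$ is a Dirac measure. Thus $(M,\nu)$ is a $\mu$-boundary.

If $\nu'$ is also $\mu$-stationary, apply this conclusion to $(\nu+\nu')/2$.
Its limit measures $(\nu_\omega+\nu'_\omega)/2$ are almost surely Dirac, so
$\nu_\omega=\nu'_\omega$ almost surely. Integrating, we get $\nu=\nu'$. \qed

\section{Boundary Pairs And Proof Of Theorems \ref{thm:pairs} And \ref{thm:cubes}}
\label{sec:pairs}

\subsection{Isometric ergodicity}
We recall the definitions from \cite{BF14}.
A \emph{Lebesgue $G$-space} is a standard probability space with a measure class
preserving action of $G$.
Let $q:X\to V$ be an equivariant Borel map of standard Borel $G$-spaces.
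An \emph{invariant metric on $q$} is a $G$-invariant Borel function on
$X\times_VX$ which restricts to a separable metric on each fiber of $q$.

A $G$-map $p:A\to B$ of Lebesgue $G$-spaces is \emph{relatively isometrically
ergodic} if the following holds. Whenever $q:X\to V$ has an invariant metric, and
$f:A\to X$ and $f_0:B\to V$ are $G$-maps with $q\circ f=f_0\circ p$, there is a
$G$-map $f_1:B\to X$ with $f=f_1\circ p$ almost everywhere.
A \emph{boundary pair} is a pair $(B_-,B_+)$ of amenable Lebesgue $G$-spaces for
which both projections $B_-\times B_+\to B_\pm$ are relatively isometrically
ergodic. We use amenability only through the existence of $G$-maps
$B_\pm\to\Prob(M)$ \cite[Proposition~4.3.9]{Zim84}.

Fix a boundary pair. The next statement takes the place of
Proposition~\ref{prop:variance}. Its proof adapts a construction from
\cite[\S6.2]{BT23}; working with the total variation distance shortens the
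measurability checks.

\begin{proposition}\label{prop:pairs}
Let $a\mapsto\kappa_a$ and $b\mapsto\lambda_b$ be $G$-maps to $\Prob(M)$, from
$B_-$ and from $B_+$ respectively, and let $\eta:=\int\lambda_b\,db$.
If $\hs\in\Hc$ and $\kappa_a(\hs)\kappa_a(\hs^*)>0$ for a non-null set of $a$, then
$\eta(g\hs)=\eta(\hs)$ for all $g\in G$.
\end{proposition}

\begin{proof}
Consider the compact $G$-space $T:=\{(x,y,z)\in M^3: z\in[x,y]\}$, and let
$q:\Prob(T)\to\Prob(M^2)$ be induced by the projection $(x,y,z)\mapsto(x,y)$.
We claim that the total variation distance is an invariant metric on $q$.
It is $G$-invariant, and it is Borel because it is weak-* lower semicontinuous.
For separability we use the Lusin--Novikov theorem \cite[Theorem~18.10]{Kec95}:
a Borel set with countable sections in a product of two standard Borel spaces is a
countable union of graphs of partial Borel maps.
Extending these maps by $(x,y)\mapsto x$, we obtain Borel sections
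$s_n:M^2\to T$, $n\ge1$, of the projection, whose images cover $T$.
If $q(\sigma)=\rho$, then $\sigma(E)\le\sum_n\rho(s_n^{-1}(E))$ for every Borel set
$E\subset T$. Hence $\sigma$ is absolutely continuous with respect to
$\tau:=\sum_n2^{-n}(s_n)_*\rho$.
So $q^{-1}(\rho)$ embeds isometrically in the separable space $L^1(T,\tau)$, which
proves the claim.

Let $f(a,b)\in\Prob(T)$ be the image of $\kappa_a\times\kappa_a\times\lambda_b$
under $(x,y,z)\mapsto(x,y,\pi_{xy}(z))$.
It depends continuously and equivariantly on $(\kappa_a,\lambda_b)$, so $f$ is a
$G$-map, and $q(f(a,b))=\kappa_a\times\kappa_a$.
By relative isometric ergodicity, $f(a,b)$ is almost everywhere a function of $a$
alone. By \eqref{eq:majority}, the mass that it gives to
$\hs\times\hs^*\times\hs$ is
\[
\kappa_a(\hs)\,\kappa_a(\hs^*)\,\lambda_b(\hs).
\]
By the assumption and Fubini's theorem, $\lambda_b(\hs)$ is almost everywhere equal
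to a constant. For each $g$, the function
$\lambda_b(g\hs)=\lambda_{g^{-1}b}(\hs)$ is almost everywhere equal to the same
constant. Integrating over $b$ finishes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm:pairs}}
By symmetry it is enough to treat $B_-$.
Let $\kappa:B_-\to\Prob(M)$ and $\lambda:B_+\to\Prob(M)$ be any $G$-maps; such maps
exist by amenability.
Since $M$ has no cubical factor, Proposition~\ref{prop:pairs} and
Lemmata~\ref{lem:criterion} and~\ref{lem:product} show that, for almost every $a$,
we have $\kappa_a(\hs)\kappa_a(\hs^*)=0$ for all $\hs$ in the countable set $\Hc$.
By Lemma~\ref{lem:separate}, $\kappa_a\times\kappa_a$ is then carried by the
diagonal. So $\kappa_a=\delta_{\phi_-(a)}$ for a $G$-map $\phi_-:B_-\to M$.

If $\kappa':B_-\to\Prob(M)$ is another $G$-map, then $(\kappa+\kappa')/2$ also takes
Dirac values, so $\kappa'=\kappa$. In particular, $\phi_-$ is unique. \qed

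\subsection{Proof of Theorem \ref{thm:cubes}}
As images of $M$ under morphisms, $M'$ and $C$ are minimal and have countable
intervals. So Theorem~\ref{thm:pairs} applies to $M'$, and the formula in the
statement defines $G$-maps to $\Cub(M)$.
By symmetry, it is enough to prove uniqueness for $B_+$.

Let $b\mapsto Q_b$ be a $G$-map $B_+\to\Cub(M)$.
Each $Q_b$ lies in the interval between two of its opposite vertices, so it is
countable, and hence finite.
The uniform measure on a finite set is a Borel function of the set, since it is
continuous on the Borel family of sets of any given cardinality.
Projecting the uniform measure of $Q_b$ to $M'$ thus gives a $G$-map
$B_+\to\Prob(M')$, which is $b\mapsto\delta_{\phi'_+(b)}$ by
Theorem~\ref{thm:pairs}.
Therefore $Q_b=\{\phi'_+(b)\}\times C_b$ almost everywhere, where $C_b$ is a
non-empty subalgebra of $C$.

Now apply the relative isometric ergodicity of $B_-\times B_+\to B_-$ to the map
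$(a,b)\mapsto C_b$. Here $V$ is a point and $X$ is the finite set of subsets of $C$,
with the discrete metric.
We find that $C_b$ is almost everywhere a function of $a$ alone, so it is
essentially constant. Its value is a non-empty invariant subalgebra of $C$, which is
$C$ by minimality. \qed

\end{document}
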